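\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\VV}{\mathcal V}
\newcommand{\wL}{\widetilde\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{nonumbering}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}

\begin{document}

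\title{Iterated extensions and Voisin's conjecture on rational orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voisin has conjectured that a hyper-K\"ahler variety of dimension $2n$ contains, for each $i\le n$, a subvariety of codimension $i$ swept out by constant cycle subvarieties of dimension $i$. For every $n$, we exhibit a locally complete family of varieties of $K3^{[n]}$-type where this holds for all but $O(n^{3/4})$ values of $i$. On the general member, the constant cycle subvarieties are rationally connected. By the same method, for every $n\ge4$ we obtain locally complete families whose general member is dominated by a product of two hyper-K\"ahler varieties.
\end{abstract}

\thanks{\textit{2020 Mathematics Subject Classification:} 14C25, 14J42, 14F08}
\keywords{Zero-cycles, hyper-K\"ahler varieties, constant cycle subvarieties, coisotropic subvarieties, stability conditions}

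\maketitle

\section{Introduction}

Let $X$ be a projective hyper-K\"ahler variety of dimension $2n$. The orbit $O_x$ of a point $x\in X$ is the set of points rationally equivalent to $x$. It is a countable union of closed subsets, and so is
\[ S_iX:=\{x\in X\ \vert\ \dim O_x\ge i\}\ .\]
Because of the symplectic form, large orbits are rare: one always has $\dim S_iX\le 2n-i$. Voisin's approach to Beauville's splitting principle for zero-cycles rests on the expectation that this bound is attained:

\begin{conjecture}[Voisin \cite{V}]\label{conj}
Let $X$ be a projective hyper-K\"ahler variety of dimension $2n$. Then $\dim S_iX=2n-i$ for all $0\le i\le n$.
\end{conjecture}

The conjecture holds for Hilbert schemes of K3 surfaces \cite{V}, for moduli spaces of stable objects on K3 surfaces \cite{SYZ}, and for generalized Kummer varieties \cite{Lin}; for recent work on abelian and twisted K3 surfaces, cf.\ \cite{MPP}, \cite{LL}. For $n\ge2$, all these varieties have Picard number at least $2$.

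Much less is known for locally complete families. The case $i=1$ is proven in \cite{CMP} for all but finitely many polarization types of each $K3^{[n]}$. For higher $i$, there are results on the fourfolds and eightfolds attached to cubic fourfolds \cite{V} and on double EPW sextics \cite{Zh}. In arbitrary dimension, Knutsen--Lelli-Chiesa--Mongardi \cite{KLM} and Lehn--Pacienza \cite{LP} obtain examples by deforming a coisotropic projective bundle, one codimension at a time.

Our aim is to treat many values of $i$ in a single locally complete family. To a polarized variety $(X,h)$ of $K3^{[n]}$-type is attached a positive definite lattice
\[ N=\begin{pmatrix}2n-2&t\\ t&2c\end{pmatrix}\ ,\]
and we say that $(X,h)$ is of {\em type\/} $(c,t)$ (Definition \ref{type}). Every such lattice occurs, for a $20$-dimensional family. The main result is as follows:

\begin{nonumbering}[= Theorem \ref{main}]
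Let $(X,h)$ be a polarized variety of $K3^{[n]}$-type, of type $(c,t)$. Let $k_1,\ldots,k_\ell$ be positive integers whose sum $m$ satisfies $2cm<t$, and set
\[ i:=m(t-cm)-c(k_1^2+\cdots+k_\ell^2)-\ell\ .\]
Then $\dim S_iX=2n-i$. If $(X,h)$ is general, $X$ contains a subvariety of codimension $i$ swept out by rationally connected subvarieties of dimension $i$.
\end{nonumbering}

Together with Lagrange's four-square theorem, this gives an asymptotic form of Conjecture \ref{conj}:

\begin{nonumbering}[= Theorem \ref{almost}]
For every $n\ge2$ there is a locally complete family of polarized varieties of $K3^{[n]}$-type, every member $X$ of which satisfies
\[ \dim S_iX=2n-i\ \ \ \hbox{for all}\ \ 6n^{3/4}\le i\le n-3\sqrt n\ .\]
\end{nonumbering}

Thus, the proportion of indices for which the conjecture holds tends to $1$ with $n$. We stress that this falls short of the full conjecture, even for these families. The method misses some small values of $i$ and the largest ones, including $i=n$. It also gives nothing for polarizations of divisibility $1$ (Remark \ref{limits}).

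The construction remains of interest when $i=0$:

\begin{nonumbering}[= Theorem \ref{products}]
Let $a,b\ge2$ and $n=a+b$. Let $(X,h)$ be a general polarized variety of $K3^{[n]}$-type, of type $(b-1,2b-1)$. There is a dominant rational map
\[ X_1\times X_2\ \dashrightarrow\ X\]
of degree $\binom na$, where $X_1$ and $X_2$ are of $K3^{[a]}$-type and $K3^{[b]}$-type.
\end{nonumbering}

For $a=b=2$, such a map of degree $6$ was found by Voisin \cite{V}, using lines and twisted cubics on a cubic fourfold. It was described in terms of extensions by Chen \cite{Ch}.

\medskip

Here is the idea of the proof. One expects $X$ to be a moduli space of stable objects in a non-commutative K3 surface with numerical Grothendieck group $N$ (cf.\ \cite{MM}, \cite{BL+}), and iterated extensions in this category should give the subvarieties we want. We do not construct this category. Instead, we show that a Zariski dense set of members of the family are moduli spaces on ordinary K3 surfaces, on which every stable object of small mass has its class in $N$. On these members, the extension spaces have bounded degree, and so they spread out over the family. Extension loci in moduli spaces have been studied extensively, notably by Bayer--Macr\`i \cite{BM2}. Deducing the stability of an extension from the absence of lattice points in a polygon is also a known device, cf.\ \cite{BM2}, \cite{LLPZ}.

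\begin{convention}
We work over $\C$, and $n\ge2$ throughout. A polarization is a primitive ample class. A singular variety is called rationally connected if its resolutions are. A variety is {\em swept out\/} by certain subvarieties if their union contains a dense open subset. {\em General\/} means outside a proper Zariski closed subset of a component of the moduli space.
\end{convention}

\section{Preliminaries}

\subsection{Rational orbits}

\begin{theorem}[Voisin]\label{upper}
Let $X$ be a projective hyper-K\"ahler variety of dimension $2n$. Any subvariety contained in $S_iX$ has dimension at most $2n-i$. In case of equality it is algebraically coisotropic, and its isotropic fibres are constant cycle subvarieties of dimension $i$.
\end{theorem}

\begin{proof} See \cite[Theorem 1.3]{V}. \end{proof}

We will pass from special members of a family to all members by means of the following lemma.

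\begin{lemma}\label{spread}
Let $\XX\to B$ be a smooth polarized family of projective varieties, with $B$ irreducible, and fix integers $i,e,d$. Let $W_b\subset X_b$ be the union of all rationally connected subvarieties of dimension $i$ and degree at most $e$. Assume that $\dim W_b\ge d$ for $b$ in a Zariski dense subset of $B$. Then $\dim W_b\ge d$ for general $b$, and $\dim S_iX_b\ge d$ for all $b$.
\end{lemma}

\begin{proof}
The integral subvarieties of the fibres with dimension $i$ and degree at most $e$ form a bounded family. Stratify its parameter space so that there is a simultaneous resolution over each stratum. Rational connectedness is constant in connected smooth projective families \cite[IV.3.11]{Ko}. Hence the rationally connected members are parametrized by finitely many irreducible locally closed subsets $T_\alpha$ of the relative Hilbert scheme. It follows that $\bigcup_bW_b$ is constructible, and so is the function $b\mapsto\dim W_b$. This proves the first assertion.

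Choose $T_\alpha$ dominating $B$, whose members sweep out a set of dimension at least $\dim B+d$. The members of the closure $\overline T_\alpha$ sweep out an irreducible closed subset of $\XX$. This subset surjects onto $B$, and all its fibres have dimension at least $d$. Each member of $\overline T_\alpha$ has dimension $i$ and is rationally chain connected, being a specialization of rationally connected varieties \cite[IV.3.5]{Ko}. So it is contained in one orbit, which proves the second assertion.
\end{proof}

\subsection{The type of a polarization}

Let $\wL=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$ be the Mukai lattice.

\begin{theorem}[Markman, Verbitsky]\label{torelli}
A variety $X$ of $K3^{[n]}$-type carries a natural $O(\wL)$-orbit of primitive isometric embeddings $H^2(X,\Z)\subset\wL$, compatible with parallel transport. The orthogonal complement is spanned by a vector $v$ with $v^2=2n-2$.

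A Hodge isometry $H^2(X,\Z)\cong H^2(X',\Z)$ which respects these orbits, and sends an ample class to an ample class, is induced by an isomorphism.
\end{theorem}

\begin{proof} See \cite[Corollary 9.5, Theorems 9.8 and 1.3]{Ma}. \end{proof}

\begin{definition}\label{type}
Let $(X,h)$ be a polarized variety of $K3^{[n]}$-type, and let $N\subset\wL$ be the saturation of $\Z v+\Z h$. We say that $(X,h)$ is of type $(c,t)$ if $N$ has a basis $v,u$ with
\[ u^2=2c\ ,\ \ \ u\cdot v=t\ .\]
\end{definition}

The lattice $N$ is positive definite. Since $v$ is primitive, every $(X,h)$ has a type, which is not unique. Being of a given type is invariant under polarized deformation. Writing $\gamma=\gcd(t,2n-2)$, we have
\[ h=\pm\frac{(2n-2)u-tv}{\gamma}\ ,\ \ \ h^2=\frac{(2n-2)\bigl(4c(n-1)-t^2\bigr)}{\gamma^2}\ .\]

\begin{lemma}\label{exist}
If $t^2<4c(n-1)$, there exist polarized varieties of $K3^{[n]}$-type which are of type $(c,t)$.
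\end{lemma}

\begin{proof}
Let $e_1,f_1,e_2,f_2$ be the standard basis of $U^{\oplus2}\subset\wL$. The vectors $v=e_1+(n-1)f_1$ and $u=tf_1+e_2+cf_2$ span a primitive sublattice $N$ with the required form. Let $h$ generate $N\cap v^\perp$. By the surjectivity of the period map and the projectivity criterion \cite{Huy}, there is $X$ with $H^2(X,\Z)=v^\perp$ and N\'eron--Severi group $\Z h$, and one of $\pm h$ is ample.
\end{proof}

Any $(X,h)$ is a fibre of a smooth polarized family $\XX\to B$, with $B$ smooth and irreducible, whose local period maps are open. Indeed, one can take an open subset of the Hilbert scheme for a large multiple of $h$. We call such a family {\em locally complete}.

\subsection{Moduli spaces of stable objects}

Let $S$ be a projective K3 surface. We write $\widetilde H(S)$ for its Mukai lattice, and $\widetilde H_{alg}(S)$ for the algebraic part. For objects $E,F\in D^b(S)$ we have $\chi(E,F)=-v(E)\cdot v(F)$. In particular, a stable object satisfies $v(E)^2\ge-2$.

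The vectors $\Omega\in\widetilde H_{alg}(S)\otimes\C$ whose real and imaginary parts span a positive definite plane form a set with two connected components. These are exchanged by the Hodge isometry $(r,l,s)\mapsto(r,-l,s)$. Let $\mathcal P^+(S)$ be the component containing $\exp(\sqrt{-1}H)$ for $H$ ample.

\begin{theorem}[Bridgeland, Bayer--Macr\`i]\label{bm}
Let $\Omega\in\mathcal P^+(S)$ be orthogonal to no algebraic class of square $-2$.

\noindent
{\rm (i)} There is a stability condition $\sigma\in\Stab^\dagger(S)$ with central charge $Z(y)=\Omega\cdot y$.

\noindent
{\rm (ii)} Let $w\in\widetilde H_{alg}(S)$ with $w^2>0$, and assume that $\sigma$ is generic for $w$. The moduli space $M(w)$ of $\sigma$-stable objects of class $w$ is non-empty, smooth and quasi-projective of dimension $w^2+2$.

\noindent
{\rm (iii)} If moreover $w$ is primitive, $M(w)$ is a projective hyper-K\"ahler variety, deformation equivalent to a Hilbert scheme of points on $S$. The Mukai homomorphism
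\[ \theta_w\colon\ w^\perp\ \to\ H^2(M(w),\Z)\]
is a Hodge isometry, whose inverse is an embedding as in Theorem \ref{torelli}. There is an ample real class $\theta_w(y)$ with $y$ in the plane spanned by the real and imaginary parts of $\Omega$.
\end{theorem}

\begin{proof}
Part (i) is \cite[Theorem 1.1]{Br}. For (ii) and (iii), see \cite[Theorem 1.3]{BM1} and \cite[Theorems 2.15, 3.6 and 4.1]{BM2}.
\end{proof}

Let $\FF$ be a family of objects of class $w$ over a smooth variety $T$, and let $p\colon T\times S\to T$ be the projection. For an algebraic class $y=v(Y)$, set
\[ \lambda_\FF(y):=c_1\bigl(Rp_\ast R\mathcal Hom(Y,\FF)\bigr)\ .\]
This is additive in $\FF$. For a line bundle $L$ on $T$ one has
\begin{equation}\label{twist} \lambda_{\FF\otimes L}(y)=\lambda_\FF(y)-(y\cdot w)\,c_1(L)\ .\end{equation}
If $\FF$ defines a morphism $f\colon T\to M(w)$ and $y\cdot w=0$, then $f^\ast\theta_w(y)=\lambda_\FF(y)$, up to a universal sign.

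\subsection{Two-forms}

Fix a symplectic form $\omega_S$ on $S$, which identifies $H^2(S,\OO_S)$ with $\C$. For $\FF$ as above, the class $ch_2(\FF)\in H^2(T\times S,\Omega^2_{T\times S})$ has a component
\[ \tau(\FF)\ \in\ H^0(T,\Omega^2_T)\otimes H^2(S,\OO_S)=H^0(T,\Omega^2_T)\ .\]
Up to a universal constant, $\tau(\FF)$ is the trace of the Yoneda square of the Kodaira--Spencer map. (See \cite[Chapter 10]{HL}; the computation with Atiyah classes is the same for perfect complexes.) For a family of stable objects, $\tau(\FF)$ is therefore the pull-back of Mukai's symplectic form $\omega_w$ on $M(w)$. For $w$ primitive, $\omega_w$ is a universal multiple of $\theta_w(\omega_S)$.

The Chern character is additive. Hence, on the base of a family of exact triangles $E'\to E\to E''$ of stable objects of classes $w',w,w''$, we have
\begin{equation}\label{add} \omega_w=\omega_{w'}+\omega_{w''}\ \end{equation}
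(omitting pull-backs from the notation).

\subsection{K3 models}

\begin{definition}\label{model}
Let $(X,h)$ be of type $(c,t)$, with lattice $N=\Z v\oplus\Z u$. A {\em K3 model\/} of $(X,h)$ consists of a projective K3 surface $S$, a primitive embedding $N\subset\widetilde H_{alg}(S)$, and a stability condition $\sigma\in\Stab^\dagger(S)$ with central charge $Z$, such that:
\begin{itemize}
\item[(a)] $Z$ is the orthogonal projection to $N_\R$, followed by an isometry $N_\R\cong\C$ with $Z(u)\in\R_{<0}$ and $\ima Z(v)>0$;
\item[(b)] every $y\in\widetilde H_{alg}(S)$ with $y^2\ge-2$ and $|Z(y)|\le|Z(v)|$ lies in $N$;
\item[(c)] there is an isomorphism $X\cong M(v)$ identifying $h$ with $\pm\theta_v(h)$.
\end{itemize}
\end{definition}

Conditions (a) and (b) imply that $\sigma$ is generic for every non-zero $w\in N$ with $w^2\le v^2$. Indeed, by (b) the Jordan--H\"older factors of a semistable object of class $w$ have their classes in $N$. By (a), these classes are then proportional to $w$. So Theorem \ref{bm} applies to all such $w$.

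\begin{proposition}\label{dense}
In a locally complete family $\XX\to B$ of type $(c,t)$, the fibres having a K3 model are Zariski dense.
\end{proposition}

\begin{proof}
Let $L=N^\perp\subset\wL$, a lattice of signature $(2,20)$, and let $\mathcal D$ be its period domain. A small analytic open subset of $B$ has an open period map to $\mathcal D$. It is therefore enough to find a dense set of suitable periods.

Set $R=v^2+2$. Consider the hyperplane sections $x^\perp\subset\mathcal D$, for non-zero $x$ in the dual lattice $L^\vee$ with $x^2\ge-R$. These form a locally finite collection. To see this, attach to a positive plane $P\subset L_\R$ the positive definite form $2x_P^2-x^2$, where $x_P$ is the projection of $x$ to $P$. This form is at most $R$ on those $x$ which are orthogonal to $P$, and these forms are uniformly equivalent when $P$ varies in a compact set. As rational planes are dense, the periods which are given by a rational plane and lie on none of the $x^\perp$ are dense in $\mathcal D$.

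Let $X_b$ have such a period, and give $\wL$ the corresponding Hodge structure. Its transcendental lattice has rank $2$. An even lattice of rank $2$ embeds primitively in $U^{\oplus2}$, and its primitive embedding in $\wL$ is unique up to isometry \cite[Theorem 1.14.4]{Ni}. So the algebraic part of $\wL$ contains a copy of $U$. By the surjectivity of the period map for K3 surfaces, there is a Hodge isometry $\wL\cong\widetilde H(S)$, where $S$ has Picard number $20$ and hence is projective.

Define $Z$ by (a). Let $y$ be as in (b), and write $y=y_N+y_L$ with $y_N\in N^\vee$ and $y_L\in L^\vee$. Then $y_L$ is orthogonal to the period, and
\[ y_L^2=y^2-|Z(y)|^2\ge-R\ .\]
Hence $y_L=0$, which proves (b). In particular, $Z$ vanishes on no algebraic class of square $-2$. After composing the Hodge isometry with $(r,l,s)\mapsto(r,-l,s)$ if necessary, $Z$ is given by a vector in $\mathcal P^+(S)$. Theorem \ref{bm}(i) now provides $\sigma$.

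Finally, $N_\R\cap v^\perp=\R h$, and so one of $\pm\theta_v(h)$ is ample by Theorem \ref{bm}(iii). Applying Theorem \ref{torelli} to $\pm\theta_v\colon H^2(X_b,\Z)\to H^2(M(v),\Z)$ gives (c).
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $(X,h)$ be a polarized variety of $K3^{[n]}$-type, of type $(c,t)$. Let $k_1,\ldots,k_\ell$ be positive integers whose sum $m$ satisfies $2cm<t$, and set
\[ i:=m(t-cm)-c(k_1^2+\cdots+k_\ell^2)-\ell\ .\]
Then $\dim S_iX=2n-i$. If $(X,h)$ is general, $X$ contains a subvariety of codimension $i$ swept out by rationally connected subvarieties of dimension $i$.
\end{theorem}

We first work in a fixed K3 model. All objects are taken in the heart of $\sigma$, so phases $\phi$ lie in $(0,1]$. Two facts will be used repeatedly.
\begin{itemize}
\item On $N$, the function $\ima Z$ takes its values in $\Z\cdot\ima Z(v)$.
\item A stable object of class $ku$, with $k>0$, has phase $1$. It is therefore a simple object of the heart.
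\end{itemize}

In the next two lemmas, we fix a class $w=v-ru$ with $w\cdot u>0$, and an integer $k$ with $1\le k\le r$. Since $v^2=w^2+2r\,w\cdot u+r^2u^2$, the classes $w$, $ku$ and $w\pm ku$ all have square at most $v^2$.

\begin{lemma}\label{stable}
Let $A\in M(w)$ and $G\in M(ku)$.

\noindent
{\rm (i)} In any non-split extension $0\to A\to E\to G\to0$, the object $E$ is stable.

\noindent
{\rm (ii)} Any non-zero morphism $A\to G$ is surjective, and its kernel $K$ is stable.
\end{lemma}

\begin{proof}
(i) We have $\phi(A)<\phi(E)<1$. If $E$ is not stable, it has a stable subobject $F\ne E$ with $\phi(F)\ge\phi(E)$. As $A$ is stable, $F$ is not contained in $A$, and so $F$ surjects onto $G$. The kernel $F'=F\cap A$ is non-zero, because the extension does not split. Hence $\phi(F')\le\phi(A)$ and $\ima Z(F')>0$.

The inequalities $\phi(F')\le\phi(A)$ and $\phi(F)\ge\phi(E)$ place $Z(F)=Z(G)+Z(F')$ in the triangle with vertices $0$, $Z(G)$, $Z(E)$. So $|Z(F)|\le|Z(v)|$, and $v(F)\in N$ by Definition \ref{model}(b). Since $\ima Z(F)>0$, we get $\ima Z(F)\ge\ima Z(v)=\ima Z(E)$. The only such point of the triangle is $Z(E)$. Thus $F=E$, a contradiction.

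(ii) The morphism is surjective because $G$ is simple. Suppose $F\ne K$ is a stable subobject of $K$ with $\phi(F)\ge\phi(K)$. We also have $\phi(F)\le\phi(A)$ and $0<\ima Z(F)\le\ima Z(K)$. So $Z(F)$ lies in the triangle with vertices $0$, $Z(K)$, $Z(A)$. As before, $v(F)\in N$, and so $\ima Z(F)=\ima Z(K)$. Then $Z(K/F)$ is real and negative, which gives $\phi(F)<\phi(K)$, a contradiction.
\end{proof}

\begin{lemma}\label{jump}
The closed subset
\[ D:=\{(A,G)\ \vert\ \Hom(A,G)\ne0\}\ \subset\ M(w)\times M(ku)\]
has codimension at least $k\,w\cdot u+1$.
\end{lemma}

\begin{proof}
Consider a component of $D$, of codimension $\delta$. There is a smooth variety $T$, \'etale over this component, carrying universal families and a morphism between them which is non-zero on every fibre. By Lemma \ref{stable}(ii), the kernels define a morphism $T\to M(w-ku)$. By \eqref{add}, we have
\[ \omega_{w-ku}=\omega_w-\omega_{ku}\ \ \ \hbox{on}\ T\ .\]
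The left-hand side has rank at most $(w-ku)^2+2$. The right-hand side is the restriction of a symplectic form to a subvariety of codimension $\delta$, so it has rank at least $w^2+k^2u^2+4-2\delta$. Comparing the two gives the lemma.
\end{proof}

We can now construct the subvarieties on a K3 model.

\begin{proposition}\label{tower}
In the situation of Theorem \ref{main}, assume that $(X,h)$ has a K3 model. There exist a smooth variety $U$ of dimension $2n-2i$, a tower of projective bundles $P\to U$ of relative dimension $i$, and a quasi-finite morphism
\[ f\colon\ P\ \to\ X\ .\]
For a fibre $Q$ of $P\to U$, the number $e:=(f^\ast h)^i\cdot Q$ depends only on $n,c,t$ and the $k_j$.
\end{proposition}

\begin{proof}
Set $v_0=v-mu$ and $v_j=v_{j-1}+k_ju$, so that $v_\ell=v$. We have $v_j\cdot u\ge t-2cm>0$ for all $j$. So the two lemmas apply to $(w,k)=(v_{j-1},k_j)$ and to $(w,k)=(v_0,k_j)$.

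\smallskip
\noindent
{\em Step 1: the tower.} Consider the open subset of
\[ M(v_0)\times M(k_1u)\times\cdots\times M(k_\ell u)\]
consisting of tuples $(A,G_1,\ldots,G_\ell)$ such that $\Hom(A,G_j)=0$ for all $j$, and the $G_j$ are pairwise non-isomorphic. It is non-empty, by Theorem \ref{bm}(ii) and Lemma \ref{jump}. Let $U$ be a connected variety, \'etale over this subset, which carries universal families $\EE_0,\GG_1,\ldots,\GG_\ell$.

Starting from $P_0=U$, we construct varieties $P_j$ with families $\EE_j$ of stable objects of class $v_j$. Each fibre $E_j$ of $\EE_j$ will be an iterated extension of $A,G_1,\ldots,G_j$.

Assume that $P_{j-1}$ and $\EE_{j-1}$ have been constructed. As the $G_l$ are distinct simple objects, we have
\begin{equation}\label{van} \Hom(E_{j-1},G_j)=0\end{equation}
at {\em every\/} point of $P_{j-1}$. Also $\Hom(G_j,E_{j-1})=0$, by stability. By Serre duality, $\Ext^s(G_j,E_{j-1})$ vanishes for $s\ne1$. The groups $\Ext^1(G_j,E_{j-1})$ thus form a vector bundle $\VV_j$ on $P_{j-1}$, of rank $k_j\,u\cdot v_{j-1}>0$. Let $P_j$ be the bundle of lines in $\VV_j$, with tautological line bundle $\OO_j(-1)$. On $P_j\times S$ there is a universal extension
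\begin{equation}\label{univ} \EE_{j-1}\ \to\ \EE_j\ \to\ \GG_j\otimes\OO_j(-1)\ ,\end{equation}
and the fibres of $\EE_j$ are stable by Lemma \ref{stable}(i).

Let $P=P_\ell$, and let $f\colon P\to M(v)\cong X$ be the morphism defined by $\EE_\ell$. We have
\[ 2n-\dim U=v^2-v_0^2-\sum_j(k_j^2u^2+2)=2\sum_j(k_j\,u\cdot v_{j-1}-1)\ .\]
The middle expression equals $2i$, and the last one is twice the relative dimension of $P\to U$.

\smallskip
\noindent
{\em Step 2: $f$ is quasi-finite.} Fix $p\in P$. By \eqref{van} and semicontinuity, all $q$ in a neighbourhood of $p$ satisfy
\[ \Hom(E_{j-1,q},G_{j,p})=0\ \ \ \hbox{for}\ j=1,\ldots,\ell\ .\]
Suppose that such a point $q$ has $f(q)=f(p)$, and identify $E_{\ell,q}$ with $E_{\ell,p}$. The composition $E_{\ell-1,q}\to E_{\ell,p}\to G_{\ell,p}$ is zero, and so $E_{\ell-1,q}\subset E_{\ell-1,p}$. These subobjects have the same class, hence they are equal. By descending induction, $p$ and $q$ define the same filtration.

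In particular the graded pieces agree, which leaves finitely many possibilities for the image of $q$ in $U$. Over a given point of $U$, the filtration determines the successive extension classes up to scalars, because stable objects have only scalar automorphisms. So there are finitely many such $q$, and $p$ is isolated in its fibre.

\smallskip
\noindent
{\em Step 3: the degree.} Let $\zeta_j=c_1(\OO_j(1))$. Over $Q$, the families $\EE_0$ and $\GG_j$ are constant. So \eqref{univ} gives
\[ [\VV_j]=k_j(u\cdot v_0)[\OO]+\sum_{l<j}2ck_jk_l\,[\OO_l(-1)]\]
in K-theory. By the projective bundle formula, the intersection numbers of the $\zeta_j$ on $Q$ depend only on $c,t$ and the $k_j$. Next, \eqref{twist} and \eqref{univ} give
\[ f^\ast h\vert_Q=\pm(h\cdot u)(k_1\zeta_1+\cdots+k_\ell\zeta_\ell)\ .\]
This determines $e$ up to sign, and $e$ is positive by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
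Put $(X,h)$ in a locally complete family $\XX\to B$. Let $X_b$ be a fibre with a K3 model. By Proposition \ref{tower}, the set $f(P)\subset X_b$ has dimension $2n-i$. It is the union of the subvarieties $f(Q)$, which are rationally connected of dimension $i$ and degree at most $e$. The number $e$ does not depend on $b$, and these $b$ are Zariski dense by Proposition \ref{dense}.

We can therefore apply Lemma \ref{spread}, with $d=2n-i$. This gives the required lower bounds on the dimension, both for the general fibre and for every fibre. The upper bound is Theorem \ref{upper}.
\end{proof}

\begin{remark}
For $\ell=1$ and $k_1=1$, the variety $P$ is a single projective bundle, as in the constructions of \cite{KLM} and \cite{LP}. Many codimensions arise in one family because we allow towers, and non-primitive classes $k_ju$.
\end{remark}

\section{Some consequences}

\subsection{Almost all codimensions}

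\begin{proposition}\label{range}
Let $(X,h)$ be a polarized variety of $K3^{[n]}$-type, of type $(1,t)$ with $t\ge4$. The conclusions of Theorem \ref{main} hold for every integer $i$ with
\[ 2t^{3/2}\le i\le(t-2)^2/4\ .\]
\end{proposition}

\begin{proof}
For $c=1$, the identity $k^2+1=2k+(k-1)^2$ turns the formula of Theorem \ref{main} into
\begin{equation}\label{index} i=I(m)-\sum_j(k_j-1)^2\ ,\ \ \ \hbox{where}\ I(m):=m(t-2-m)\ .\end{equation}
The largest permitted value of $m$ is $\lfloor(t-1)/2\rfloor$, and there $I(m)=\lfloor(t-2)^2/4\rfloor$.

Given $i$ in the stated range, let $m$ be the least positive integer with $I(m)\ge i$. Then $2m<t$. Also $mt\ge i$, so that $m\ge2\sqrt t\ge4$. By the minimality of $m$, the integer $s:=I(m)-i$ satisfies
\[ 0\le s\le I(m)-I(m-1)-1=t-2-2m\le(m-4)^2/4\ ,\]
where the last inequality follows from $m^2\ge4t$. Write $s=x_1^2+\cdots+x_4^2$ with integers $x_j\ge0$. By Cauchy--Schwarz,
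\[ (x_1+1)+\cdots+(x_4+1)\le2\sqrt s+4\le m\ .\]
Take $k_j=x_j+1$ for $j\le4$, and add parts equal to $1$ until the sum is $m$. Then \eqref{index} holds.
\end{proof}

\begin{theorem}\label{almost}
For every $n\ge2$ there is a locally complete family of polarized varieties of $K3^{[n]}$-type, every member $X$ of which satisfies
\[ \dim S_iX=2n-i\ \ \ \hbox{for all}\ \ 6n^{3/4}\le i\le n-3\sqrt n\ .\]
For these $i$, the general member contains a subvariety of codimension $i$ swept out by rationally connected subvarieties of dimension $i$.
\end{theorem}

\begin{proof}
We may assume that the range is non-empty, so that $n>6^4$. Let $t$ be the largest integer with $t^2<4(n-1)$. By Lemma \ref{exist}, there is a locally complete family of type $(1,t)$. We have $2\sqrt{n-1}-1\le t<2\sqrt n$, and so
\[ 2t^{3/2}<6n^{3/4}\ ,\ \ \ (t-2)^2/4\ge\bigl(\sqrt{n-1}-\tfrac32\bigr)^2>n-3\sqrt n\ .\]
Now apply Proposition \ref{range}.
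\end{proof}

\begin{remark}
The range in Theorem \ref{almost} is non-empty only for large $n$. In lower dimension, one uses \eqref{index} directly. For instance, in type $(1,9)$, which exists for all $n\ge22$, Conjecture \ref{conj} holds for $i=3,6,8,9,10,11,12$.
\end{remark}

\begin{remark}\label{limits}
The variety $U$ in Proposition \ref{tower} has positive dimension, so we never obtain a Lagrangian subvariety. Also, if $h$ has divisibility $1$, then $N=\Z v\oplus\Z h$. In that case $u^2>u\cdot v$ for every choice of $u$, and the hypothesis $2cm<t$ cannot be met.
\end{remark}

\subsection{Domination by products}

\begin{theorem}\label{products}
Let $a,b\ge2$ and $n=a+b$. Let $(X,h)$ be a general polarized variety of $K3^{[n]}$-type, of type $(b-1,2b-1)$. There is a dominant rational map
\[ X_1\times X_2\ \dashrightarrow\ X\]
of degree $\binom na$, where $X_1$ and $X_2$ are of $K3^{[a]}$-type and $K3^{[b]}$-type.
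\end{theorem}

\begin{proof}
Set $w=v-u$. Then $w^2=2a-2$, $u^2=2b-2$ and $w\cdot u=1$. This lattice is positive definite, so the type occurs by Lemma \ref{exist}.

Assume first that $(X,h)$ has a K3 model, and let $X_1=M(w)$ and $X_2=M(u)$. Outside the set $D$ of Lemma \ref{jump}, the space $\Ext^1(G,A)$ is a line. Sending $(A,G)$ to the non-split extension defines a morphism
\[ f\colon\ (X_1\times X_2)\setminus D\ \to\ X\ .\]
This is the case $\ell=k_1=1$, $i=0$ of Proposition \ref{tower}, and so $f$ is dominant and generically finite.

To compute its degree, note that $f^\ast\omega_v=\omega_w+\omega_u$ by \eqref{add}. The Mukai homomorphisms are isometries, so the Beauville--Bogomolov pairing $\kappa=q(\omega,\bar\omega)$ is the same for these three forms. On a variety of $K3^{[r]}$-type, Fujiki's relation reads $\int(\omega\bar\omega)^r=r!\,\kappa^r$. Hence
\[ (\deg f)\,n!\,\kappa^n=\binom na^2a!\,b!\,\kappa^n\ ,\]
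that is, $\deg f=\binom na$.

Next, we bound the degree of the graph of $f$. By Theorem \ref{bm}(iii), generators of $N\cap w^\perp$ and $N\cap u^\perp$ give polarizations $h_1$ on $X_1$ and $h_2$ on $X_2$. Their degrees depend only on $a$ and $b$. As $D$ has codimension at least $2$, it is avoided by general complete intersection curves of the form $C\times\{G\}$ and $\{A\}\times C$. Universal families exist over these curves, since the Brauer group of a curve is trivial. Computing with \eqref{twist} and \eqref{univ}, we find that $f^\ast h$ restricts to these two kinds of curves as
\[ \pm\theta_w\bigl(h+(h\cdot u)u\bigr)\ \ \ \hbox{and}\ \ \ \pm\theta_u\bigl(h-(h\cdot u)w\bigr)\ \]
respectively. Let $d_j=h^j\cdot(h_1+h_2)^{2n-j}$ be the mixed degrees of the graph of $f$. We have just seen that $d_0$ and $d_1$ are bounded in terms of $a$ and $b$. The sequence $d_j$ is log-concave \cite[Section 1.6]{La}, so all the $d_j$ are bounded.

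Now let $\XX\to B$ be a locally complete family of the given type. Polarized varieties with the dimensions and degrees of $(X_1,h_1)$ and $(X_2,h_2)$, and with trivial canonical bundle, form bounded families. So do the subvarieties of bounded degree in their products with the fibres of $\XX$. Being the graph of a dominant rational map of degree $\binom na$ is a constructible condition. Hence the fibres of $\XX$ which admit a map as in the theorem, with the above bounds, form a constructible subset of $B$. This subset is Zariski dense by Proposition \ref{dense}, so it contains a dense open set.
\end{proof}

\begin{remark}
For $a=2$, the polarization $h_1$ has square $8b-10$. The case $b=2$ gives the invariants $h_1^2=6$, $h^2=2$ and $\deg f=6$ of Voisin's map. The case $b=4$ gives a map of degree $15$ onto a twelvefold, whose first factor is a fourfold with a polarization of square $22$.
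\end{remark}

\end{document}
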